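# A short proof of Landau damping and enhanced dissipation for the non-cutoff Vlasov–Poisson–Boltzmann system with weak collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei, Liu, Xiao and Zhao proved that Sobolev perturbations of a Maxwellian of size $\nu^{1/(1+2s)}$ exist globally and undergo Landau damping and enhanced dissipation. We give a short proof. It rests on one linear estimate, in which a single maximal function controls the density, the plasma echoes and the enhanced dissipation. The proof also gives a faster decay rate and a uniform bound at the top order of regularity.

## 1. Introduction

### 1.1 Setting

On $\mathbb T^3\times\mathbb R^3$, with $\mathbb T=\mathbb R/2\pi\mathbb Z$, consider
$$\partial_tF+v\cdot\nabla_xF+E\cdot\nabla_vF=\nu Q(F,F),\qquad E=-\nabla\phi,\qquad -\Delta\phi=\rho:=\int F_{\ne}\,dv,\qquad \bar\phi=0. \tag{1.1}$$
Here $\bar g$ is the $x$-average of $g$, and $g_\ne=g-\bar g$. The collision operator is
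$$Q(F,G)=\iint\mathsf B\,(F_*'G'-F_*G)\,d\sigma\, dv_*,\qquad \mathsf B=|v-v_*|^\gamma b(\cos\theta),\qquad 0<\theta\le\pi/2,$$
where
$$\sin\theta\, b(\cos\theta)\asymp\theta^{-1-2s},\qquad 0<s<1,\qquad \max\{-3,-\tfrac32-2s\}<\gamma<-2s .$$

Write $F=\mu+\sqrt\mu f$ with $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. We assume that the data have the mass, momentum and energy of $\mu$:
$$\iint(1,v)\sqrt\mu f_0=0,\qquad \iint|v|^2\sqrt\mu f_0+\int|E(0)|^2=0. \tag{1.2}$$
These identities persist in time. Given $q>0$ and $\iota$, put
$$\lambda=\nu^{\frac1{1+2s}},\qquad a=-\frac{\gamma}{2s}>1,\qquad w_m=e^{q\langle v\rangle}\langle v\rangle^{a(\iota-m)} .$$
Let $Y=t\nabla_x+\nabla_v$ and $Z^A=\partial_x^\alpha(\lambda\partial_v)^\beta Y^\omega$ for $A=(\alpha,\beta,\omega)$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2_{x,v}$ or $L^2_x$. For $L^2_v$ we write $|\cdot|_2$ and $\langle\cdot,\cdot\rangle$.

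### 1.2 Previous results

Stability for Sobolev data of size $\nu^{1/3}$ was proved by Bedrossian [2] for Fokker–Planck collisions and by Chaturvedi, Luk and Nguyen [4] for Landau collisions. Zhao and Zi [13] showed that the exponent is sharp in the Landau case. Bedrossian, Coti Zelati and Dolce [3] treated the non-cutoff Boltzmann equation without a field. For (1.1), the best result I know is the following, and I know of no proof other than the original one.

**Theorem A** (Lei–Liu–Xiao–Zhao [9, Theorem 1.1]). *Let $N\ge9$, $\iota\ge N+9$ and $0<q\ll1$. Assume (1.2) and $\sum_{|\alpha|+|\beta|\le N+2}\|w_0\partial_x^\alpha\partial_v^\beta f_0\|\le\epsilon\lambda$, with $\epsilon$ and $\nu$ small. Then there is a unique global smooth solution. With*
$$\Theta_0=e^{-\delta(\nu t)^{1/(1-\gamma-2s)}},\qquad \Theta=\min\{\Theta_0,\ e^{-\delta(\lambda t)^{s/(s-\gamma)}}\},$$
*it satisfies:*

1. *$\|w_{|A|}Z^Af\|\le C\epsilon\lambda$ if $\omega=0$ and $|A|\le N-1$, and $\|\langle v\rangle^{a(\iota-|A|)}Z^Af\|\le C\epsilon\lambda$ if $|A|\le N-2$;*
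2. *$\|\langle v\rangle^{a(\iota-|\alpha|-|\beta|)}Z^Af\|\le C\epsilon\lambda\Theta_0$ if $|A|\le N-2$;*
3. *$\|\langle v\rangle^{a(\iota-|A|)}Z^Af_\ne\|\le C\epsilon\lambda\Theta$ if $|A|\le N-2$;*
4. *$|\hat\rho_k|\le C\epsilon\lambda(1+|k|+|kt|)^{-N+1}\Theta$.*

Here "smooth" means classical, with the finite Sobolev regularity propagated from the data. In [9], item 1 is printed without $C$. The proof there gives it with a constant, and a constant is necessary (Remark 6.1).

### 1.3 What is new

**Theorem 1.** *Let $n\ge8$, $\iota\ge n-1$ and $q>0$. There are $\epsilon_0,\nu_0,\delta,C>0$, depending only on $\mathsf B,n,\iota,q$, with the following property. Let $0<\nu\le\nu_0$ and $\epsilon\le\epsilon_0$. Assume (1.2) and*
$$\sum_{|\alpha|+|\beta|\le n}\|w_0\partial_x^\alpha\partial_v^\beta f_0\|\le\epsilon\lambda .$$
*Then (1.1) has a global classical solution, unique in the energy class of §4. With $\Theta_1=\min\{\Theta_0,\ e^{-\delta(\lambda t)^{1/(1-\gamma)}}\}$, for all $t\ge0$,*
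$$\sum_{|A|\le n-1}\|w_{|A|}Z^Af\|+\sum_{|\alpha|+|\omega|\le n}\|\partial_x^\alpha Y^\omega f\|\le C\epsilon\lambda, \tag{1.3}$$
$$\sum_{|A|\le n-2}\|e^{q\langle v\rangle/2}Z^Af\|\le C\epsilon\lambda\Theta_0,\qquad \sum_{|A|\le n-2}\|e^{q\langle v\rangle/2}Z^Af_\ne\|\le C\epsilon\lambda\Theta_1, \tag{1.4}$$
$$|\hat\rho_k|\le C\epsilon\lambda\,(1+|k|+|kt|)^{-n+1}\,\Theta_1. \tag{1.5}$$

Taking $n=N+2$ gives Theorem A, with two more derivatives in every conclusion. Since $1/(1-\gamma)>s/(s-\gamma)$, the enhanced dissipation rate improves on the one that [9, Remark 1.3] expected to be optimal. Also, by (1.3), the profile $f(t,x+tv,v)$ stays bounded in $H^n$, with no loss of derivatives.

The proof in [9] follows [4] and has five stages:

- decay of the linear Boltzmann semigroup;
- pointwise bounds on a resolvent kernel;
- a nonlinear density estimate;
- an energy hierarchy whose top two orders grow;
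- a second bootstrap, with a second density estimate, for the decay.

It refers to [4] for the resolvent bounds and for both echo estimates.

Here the first three stages are replaced by Proposition 3.2, an unweighted linear estimate that loses no derivative and holds on every time interval. The energies then do not grow, and the decay follows from the same proposition without a second bootstrap. The echo analysis is one application of Cauchy–Schwarz (Lemma 3.1).

We also differentiate $F$ rather than $f$. The exact Leibniz rule for $Q$ then applies, and the macroscopic part of every differentiated zero mode vanishes. This removes the third of the difficulties listed in the introduction of [9].

Apart from textbook analysis, we quote only the three unweighted collision estimates (2.1)–(2.3). They involve neither $x$, $t$, $\nu$ nor the field.

**Borrowed ideas.** The vector fields, the weights and the cross term in §4.2 come from [4, 9]. The factor $e^{\phi/2}$ is Guo's [8], and the velocity splitting in §6 is in the style of Strain–Guo [10]. Taking the time supremum inside the frequency integral goes back to Chemin–Lerner [5]. The kernel in Lemma 3.1 is modelled on the echo multiplier of Wei–Zhang [11] for Couette flow. For Fokker–Planck collisions, Zhao–Zi [12] obtained lossless estimates by a different method, a wave operator.

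## 2. The collision operator

Implicit constants are independent of $\nu$, $\epsilon$ and the time interval. Put
$$\Gamma(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g),\qquad Lg=-\Gamma(\sqrt\mu,g)-\Gamma(g,\sqrt\mu),\qquad \tilde\nabla=\nabla_v-\tfrac v2 .$$
Let $P$ be the orthogonal projection onto the span of $\sqrt\mu$, $v_i\sqrt\mu$ and $|v|^2\sqrt\mu$. Let $D$ be the completion of $C_c^\infty(\mathbb R^3)$ in the norm
$$|g|_D^2=\iiint\mathsf B\,\mu_*(g'-g)^2+\iiint\mathsf B\,g_*^2(\sqrt{\mu'}-\sqrt\mu)^2,$$
and let $D'$ be its dual. Set $|g|_\circ=|\langle v\rangle^{s+\gamma/2}g|_2\le|g|_2$. We quote from [1, Propositions 2.2 and 2.1, Theorem 1.2] (see also [7]):
$$|\langle v\rangle^{\gamma/2}g|_{H^s}+|g|_\circ\lesssim|g|_D\lesssim|\langle v\rangle^{s+\gamma/2}g|_{H^s}, \tag{2.1}$$
$$|(1-P)g|_D^2\lesssim\langle Lg,g\rangle\le-2\langle\Gamma(\sqrt\mu,g),g\rangle, \tag{2.2}$$
$$|\Gamma(f,g)|_{D'}\lesssim|f|_\circ|g|_D+|f|_D|g|_\circ+\min\{|f|_2|g|_\circ,\ |f|_\circ|g|_2\}. \tag{2.3}$$

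Since $\int b\min(1,\theta^2r^2)\,d\sigma\lesssim r^{2s}$, the definition of $D$ and (2.1) give
$$|\zeta g|_D\lesssim\|\zeta\|_{W^{1,\infty}}|g|_D. \tag{2.4}$$

Estimates with exponential weights appear in [6]. The next lemma gives all that we need.

**Lemma 2.1.** *Let $w=e^{q\langle v\rangle}\langle v\rangle^\ell$ with $\ell\ge0$. Then*
$$|w\Gamma(f,g)-\Gamma(f,wg)|_{D'}\lesssim|e^{3q\langle v\rangle/4}f|_2\,|\langle v\rangle^{-s/2}wg|_D .$$

*Proof.* Let $z=v-v_*$ and $\sigma=\cos\theta\,z/|z|+\sin\theta\,\mathbf n$, with $\mathbf n\perp z$. Then
$$|v'|^2-|v|^2=d_1+d_2,\qquad d_1=\sin^2\tfrac\theta2\,(|v_*|^2-|v|^2),\qquad d_2=\sin\theta\,|z|\,v_*\cdot\mathbf n .$$
As $|z||v_*\cdot\mathbf n|\le|v\times v_*|$, we get $|v'|\le|v|+|v_*|/\sqrt2$. Moreover,
$$|d_1|\lesssim\theta^2|z|\langle v\rangle\langle v_*\rangle^2,\qquad |d_2|\lesssim\theta\frac{|z|}{\langle z\rangle}\langle v\rangle\langle v_*\rangle^2 .$$

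Write $w=\Psi(|v|^2)$ and $\Omega=e^{3q\langle v\rangle/4}\langle v\rangle^{-2}$. Since $1/\sqrt2<3/4$, between $|v|^2$ and $|v'|^2$ we have
$$|\Psi^{(j)}|\lesssim w\,\Omega_*\langle v\rangle^{-j}\langle v_*\rangle^{-4}\qquad(j=0,1,2).$$
Hence $|w'-w|\lesssim w\Omega_*\min(1,\ \theta^2|z|+\theta|z|/\langle z\rangle)$. The term $d_2$ has mean zero in $\mathbf n$. So by Taylor's formula, the $\mathbf n$-average of $w'-w$ is $O(w\Omega_*\min(1,\theta^2|z|))$. Integrating in $\theta$ gives
$$\int b\,|w'-w|^2d\sigma\lesssim w^2\Omega_*^2|z|^2\langle z\rangle^{s-2},\qquad \Big|\int b\,(w'-w)\,d\sigma\Big|\lesssim w\Omega_*|z|\langle z\rangle^{s-1}.$$

By the pre-post collisional change of variables, the commutator tested against $h$ equals
$$\iiint\mathsf Bf_*g\,(w'-w)\big(\sqrt{\mu_*'}\,h'-\sqrt{\mu_*}\,h\big)+\iiint\mathsf Bf_*g\,(w'-w)\sqrt{\mu_*}\,h .$$
The collision symmetries give $\iiint\mathsf B(\sqrt{\mu'_*}h'-\sqrt{\mu_*}h)^2\le2|h|_D^2$. Also $\iint|z|^\gamma\langle z\rangle^s\mu_*h^2\lesssim|h|_\circ^2$. By Cauchy–Schwarz, both terms are therefore $O(\mathcal I\,|h|_D)$, where
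$$\mathcal I^2=\iint|z|^{\gamma+2}\langle z\rangle^{s-2}(\Omega f)_*^2(wg)^2 .$$
Since $\gamma+2>-2s$, separating $|z|\ge1$ from $|z|\le1$ gives
$$|z|^{\gamma+2}\langle z\rangle^{s-2}\langle v_*\rangle^{-4}\lesssim\langle v\rangle^{\gamma+s}+|z|^{-2s}\langle v\rangle^{\gamma-s}.$$
Hardy's inequality $\int|v-v_*|^{-2s}G^2dv\lesssim|G|_{H^s}^2$ and (2.1) finish the proof. ∎

Let $\chi$ be a polynomial times $\sqrt\mu$. By (2.3), (2.4) and Lemma 2.1,
$$|w\Gamma(\chi,g)|_{D'}+|w\Gamma(g,\chi)|_{D'}\lesssim|wg|_D, \tag{2.5}$$
$$|w\Gamma(f,g)|_{D'}\lesssim|e^{q\langle v\rangle}f|_2|wg|_D+|f|_D|wg|_2. \tag{2.6}$$
By (2.3), both also hold with $w$ and $e^{q\langle v\rangle}$ replaced by $1$.

The same three facts give
$$\langle wLg,wg\rangle=-\langle\Gamma(\sqrt\mu,wg),wg\rangle+O\big(|\langle v\rangle^{-s/2}wg|_D|wg|_D\big).$$
Cutting off at large $|v|$ and using (2.4), we have $|\langle v\rangle^{-s/2}wg|_D\le\vartheta|wg|_D+C_\vartheta|g|_D$ for every $\vartheta>0$. So (2.2) yields $\langle wLg,wg\rangle\ge c|wg|_D^2-C|g|_D^2$. Adding $K\langle Lg,g\rangle$ with a large constant $K$, we obtain
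$$\langle Lg,\tilde w^2g\rangle\ge c|wg|_D^2-C|Pg|_2^2,\qquad \tilde w:=(w^2+K)^{1/2}. \tag{2.7}$$
By (2.4), the weights $w$ and $\tilde w$ define equivalent norms in $L^2$, $D$ and $D'$.

We also need a variant of the interpolation inequality used in [3, 9].

**Lemma 2.2.** *Let $U=w_m\lambda\tilde\nabla_ig$. For every $\vartheta>0$,*
$$\lambda^{1/2}|U|_2\le\nu^{1/2}\big(\vartheta|U|_D+C_\vartheta|w_{m-1}g|_D\big).$$

*Proof.* Put $V=w_mg$, so that $U=\lambda\partial_iV+O(\lambda\langle v\rangle)V$. Define
$$\mathsf DU(v)^2=\int_{|z|\le1}|U(v+z)-U(v)|^2|z|^{-3-2s}dz .$$
Because $s<1$, we have $|\langle v\rangle^l\mathsf DU|_2\lesssim|\langle v\rangle^lU|_{H^s}$ for each real $l$.

Fix $v$ and $0<\tau<1$. Compare $U(v)$ with its smooth average over the ball of radius $r=\tau\lambda\langle v\rangle^{-a}$, and integrate by parts in that average. Cauchy–Schwarz gives
$$|U(v)|\lesssim r^s\,\mathsf DU(v)+\lambda r^{s-1}\mathsf DV(v)+\lambda\langle v\rangle|V(v)| .$$
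Now $\lambda^{1/2}r^s=\tau^s\nu^{1/2}\langle v\rangle^{\gamma/2}$ and $\lambda^3\le\nu$. Also $a+s+\gamma/2=1+(a-1)(1-s)\ge1$. So (2.1) gives
$$\lambda^{1/2}|U|_2\lesssim\nu^{1/2}\big(\tau^s|U|_D+\tau^{s-1}|\langle v\rangle^aV|_D\big).$$
Take $\tau$ small. ∎

## 3. The linear estimate

Let $T=\partial_t+v\cdot\nabla_x$. Time norms are taken over an interval $I=[t_0,t_1]\subset[0,\infty)$. We abbreviate $L^p_tL^2_xD$ to $L^pD$, and similarly for other velocity spaces.

### 3.1 A maximal function

Let $\hat h(t,k,\xi)$ be the unitary Fourier transform in $(x,v)$, and put $h^\sharp(t,k,\eta)=\hat h(t,k,\eta-kt)$. Then $(Th)^\sharp=\partial_th^\sharp$ and $(Yh)^\sharp=i\eta h^\sharp$. Define
$$[h]_\infty=\Big\|\langle k\rangle^{-1/2}\sup_{t\in I}|h^\sharp|\Big\|_{L^2_{k,\eta}},\qquad [h]_\pm=\Big\|\langle k\rangle^{\pm1/2}\int_I|h^\sharp|\,dt\Big\|_{L^2_{k,\eta}} .$$
From the definitions and the inequalities of Minkowski and Cauchy–Schwarz,
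$$[h]_\infty\le\|h(t_0)\|+[Th]_-,\qquad [h]_-\le\min\{[h]_+,\ \|h\|_{L^1L^2}\},\qquad \int_I|(g,h)|\,dt\le[g]_+[h]_\infty. \tag{3.1}$$

**Lemma 3.1 (echoes).** *If $e(t,x)$ has mean zero in $x$, then for every $\psi(t,x,v)$,*
$$[e\psi]_+\lesssim\|e\|_{L^2_{t,x}}\sup_{t\in I}\|\langle\nabla_x\rangle^2\langle Y\rangle\psi\| .$$

*Proof.* We have $(e\psi)^\sharp(t,k,\eta)=c\sum_{l\ne0}\hat e(t,l)\,\psi^\sharp(t,k-l,\eta-lt)$. Moreover,
$$\sum_{l\ne0}\int_{\mathbb R}\frac{dt}{\langle k-l\rangle^4\langle\eta-lt\rangle^2}\le\sum_{l\ne0}\frac{\pi}{|l|\langle k-l\rangle^4}\lesssim\frac1{\langle k\rangle}.$$
By Cauchy–Schwarz in $(t,l)$,
$$\langle k\rangle\Big(\int_I|(e\psi)^\sharp|dt\Big)^2\lesssim\sum_l\int_I|\hat e(t,l)|^2\langle k-l\rangle^4\langle\eta-lt\rangle^2|\psi^\sharp(t,k-l,\eta-lt)|^2dt .$$
Sum in $k$ and integrate in $\eta$. ∎

For $\varphi=\varphi(v)$, the lemma, (3.1) and duality give
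$$\|\langle h_\ne,\varphi\rangle\|_{L^2_{t,x}}\lesssim|\varphi|_{H^1}[h]_\infty. \tag{3.2}$$

### 3.2 The estimate

Put $\rho[g]=\langle g_\ne,\sqrt\mu\rangle$ and $E[g]=\nabla\Delta^{-1}\rho[g]$. Let $\mathcal E=C(I;L^2)\cap L^2D$, and set
$$\|g\|_{\mathcal E}=\|g\|_{L^\infty L^2}+\nu^{1/2}\|g\|_{L^2D},$$
$$\|g\|_X=\|g\|_{\mathcal E}+\|\rho[g]\|_{L^2_{t,x}}+\lambda^{1/2}\|\langle v\rangle^{\gamma/2}g_\ne\|_{L^2L^2}.$$
Sources are measured by
$$\|S\|_{\mathcal S}=\inf\Big\{\|S_1\|_{L^1L^2}+\nu^{-1/2}\|S_2\|_{L^2D'}+\sum_j\|e_j\|_{L^2_{t,x}}\|\psi_j\|_\star\Big\},\qquad \|\psi\|_\star=\sup_{t\in I}\sum_{|A|\le5}\|\langle v\rangle^2Z^A\psi\| .$$
The infimum is over finite decompositions $S=S_1+S_2+\sum_je_j\psi_j$, with each $e_j(t,x)$ of mean zero. We write $\|S\|_{\mathcal E'}$ for the infimum over decompositions $S=S_1+S_2$.

We use the usual energy identity. Suppose $E$ is Lipschitz in $x$ uniformly on $I$, $u\in L^\infty L^2\cap L^2D$, and $(T+E\cdot\nabla_v)u=S$ with $\|S\|_{\mathcal E'}<\infty$. Then
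$$u\in\mathcal E,\qquad \tfrac{d}{dt}\|u\|^2=2(S,u). \tag{3.3}$$
To justify it, cut off in $v$, mollify in $(x,v)$ using Friedrichs' commutator lemma, and remove the cutoff by (2.4).

**Proposition 3.2.** *Let $\nu$ be small, and let $E=-\nabla\phi$ with*
$$\|\phi(t)\|_{W^{5,\infty}}+\|\partial_t\phi(t)\|_{L^\infty}\le\lambda\langle t\rangle^{-5}. \tag{3.4}$$
*Suppose $g\in\mathcal E$ solves*
$$(T+E\cdot\tilde\nabla+\nu L)g-E[g]\cdot v\sqrt\mu=S,\qquad \langle S,\sqrt\mu\rangle=0 .$$
*Then*
$$\|g\|_X\lesssim\|g(t_0)\|+\|S\|_{\mathcal S}+\nu^{1/2}\|P\bar g\|_{L^2L^2}.$$

*Proof.* The function $u=e^{\phi/2}g$ solves
$$(T+E\cdot\nabla_v+\nu L)u-E[u]\cdot v\sqrt\mu=e^{\phi/2}S+R, \tag{3.5}$$
where $R=\frac12\partial_t\phi\,u+(e^{\phi/2}E[g]-E[u])\cdot v\sqrt\mu$. By (3.4),
$$\|R\|+\|u-g\|\lesssim\lambda\langle t\rangle^{-5}\|u\|,\qquad \|g\|_X\lesssim\|u\|_X,\qquad \|e^{\phi/2}S\|_{\mathcal S}\lesssim\|S\|_{\mathcal S}.$$
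Fix a nearly optimal decomposition $e^{\phi/2}S=S_1+S_2+\sum e_j\psi_j$. Set
$$M=\|u\|_{\mathcal E}+\|S\|_{\mathcal S},\quad \varrho=\rho[u],\quad h=\langle v\rangle^{\gamma/2}u,\quad J=(1-\lambda^2\Delta_v)^{-1},\quad p=Jh .$$
Steps 1–3 show that $[p]_\infty+\|u\|_X\lesssim M$. Step 4 bounds $M$.

*Step 1: the equation for $p$.* With $\varphi_1=\langle v\rangle^{\gamma/2}v\sqrt\mu$, we have
$$Tp=E[u]\cdot J\varphi_1+R_1+JR_2+R_3,$$
$$R_1=J\langle v\rangle^{\gamma/2}\Big(S_1+R-E\cdot\nabla_vu+\sum e_j\psi_j\Big),\quad R_2=\langle v\rangle^{\gamma/2}(S_2-\nu Lu),\quad R_3=(TJ-JT)h .$$
The operator $J\langle v\rangle^{\gamma/2}\nabla_v$ has norm $O(\lambda^{-1})$ on $L^2$, while $\|E\|_{L^1_tL^\infty_x}\lesssim\lambda$. So (3.1) and Lemma 3.1 give $[R_1]_-\lesssim M$. By (2.1) and (2.5),
$$\nu^{-1/2}\|R_2\|_{L^2H^{-s}}+\nu^{1/2}\|h\|_{L^2H^s}\lesssim M. \tag{3.6}$$

The symbols of $J$ and $TJ-JT$ satisfy
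$$\langle\lambda\xi\rangle^{-2}\le\frac{\lambda^{-s}\langle\xi\rangle^{-s}}{\langle\lambda\xi\rangle},\qquad |k\cdot\nabla_\xi\langle\lambda\xi\rangle^{-2}|\le\frac{2|k|\lambda^{1+s}|\xi|^s}{\langle\lambda\xi\rangle}.$$
For $k\ne0$ we have
$$\int_{\mathbb R}\langle\lambda(\eta-kt)\rangle^{-2}dt\le\frac{\pi}{\lambda|k|}. \tag{3.7}$$
Apply Cauchy–Schwarz in $t$, and use $\lambda^{s+1/2}=\nu^{1/2}$ and (3.6). This gives $[(JR_2)_\ne]_-+[R_3]_-\lesssim M$.

*Step 2: nonzero modes and the density.* Let $p_1$ solve $Tp_1=E[u]\cdot J\varphi_1$ with $p_1(t_0)=0$. By Step 1, (3.1) and Lemma 3.1,
$$[p_\ne-p_1]_\infty\lesssim M,\qquad [p_1]_\infty\lesssim\|\varrho\|_{L^2_{t,x}} .$$
We have $\varrho=\langle p_\ne,J^{-1}\varphi_0\rangle$ with $\varphi_0=\langle v\rangle^{-\gamma/2}\sqrt\mu$. So (3.2) gives
$$\|\varrho-\langle p_1,J^{-1}\varphi_0\rangle\|_{L^2_{t,x}}\lesssim M .$$

Both $J\varphi_1-\varphi_1$ and $J^{-1}\varphi_0-\varphi_0$ are $O(\lambda^2)$ in $H^1$. By Lemma 3.1 and (3.2), replacing $J\varphi_1$ by $\varphi_1$ and $J^{-1}\varphi_0$ by $\varphi_0$ changes $\langle p_1,J^{-1}\varphi_0\rangle$ by $O(\lambda^2\|\varrho\|_{L^2_{t,x}})$. After this replacement, its $k$-th Fourier coefficient is
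$$\int_{t_0}^t\frac{-ik\,\hat\varrho_k(\tau)}{|k|^2}\cdot\int e^{-ik\cdot v(t-\tau)}v\mu\,dv\,d\tau=-(K_{|k|}*\hat\varrho_k)(t),\qquad K_r(t)=te^{-r^2t^2/2}\mathbf 1_{t>0}.$$
Here $\varrho$ is extended by zero outside $I$.

We now check the Penrose condition in the form of a positivity statement (compare [12]). The function $K_1$ is a probability density. Hence its cosine transform is continuous, is everywhere greater than $-1$, and tends to $0$ at infinity. By scaling,
$$1+\int K_r(t)\cos(yt)\,dt\ge c>0\qquad\text{for all } r\ge1,\ y\in\mathbb R .$$
Plancherel's theorem in $t$ then gives
$$c\int_I|\hat\varrho_k|^2dt\le\operatorname{Re}\int_I(\hat\varrho_k+K_{|k|}*\hat\varrho_k)\,\overline{\hat\varrho_k}\,dt .$$
Summing in $k$, we get $\|\varrho\|_{L^2_{t,x}}\lesssim M+\lambda^2\|\varrho\|_{L^2_{t,x}}$. Therefore $\|\varrho\|_{L^2_{t,x}}+[p_\ne]_\infty\lesssim M$.

*Step 3: the zero mode and enhanced dissipation.* At $k=0$ we have $\partial_tp^\sharp=R_1^\sharp+(JR_2)^\sharp$. Multiplying by the conjugate of $p^\sharp$ gives, for almost every $\eta$,
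$$\sup_I|p^\sharp|^2\lesssim|p^\sharp(t_0)|^2+\Big(\int_I|R_1^\sharp|dt\Big)^2+\int_I|h^\sharp||R_2^\sharp|\,dt .$$
Integrate in $\eta$ and use (3.6). Together with Step 2, this proves $[p]_\infty\lesssim M$.

Since $1\lesssim\langle\lambda\xi\rangle^{-6}+|\lambda\xi|^{2s}$, (3.7) now gives
$$\lambda\|h_\ne\|_{L^2L^2}^2\lesssim[p]_\infty^2+\nu\|h\|_{L^2H^s}^2\lesssim M^2 .$$
Thus $\|u\|_X\lesssim M$.

*Step 4: energy.* Test (3.5) against $\sqrt\mu$. Since $\langle S,\sqrt\mu\rangle=0$,
$$\|\partial_t\varrho+\nabla_x\cdot\langle u,v\sqrt\mu\rangle\|\lesssim\lambda\langle t\rangle^{-5}\|u\| .$$
So the term $E[u]\cdot v\sqrt\mu$ cancels in the total energy:
$$\tfrac12\tfrac{d}{dt}\big(\|u\|^2+\|E[u]\|^2\big)+\nu(Lu,u)=(e^{\phi/2}S,u)+O(\lambda\langle t\rangle^{-5}\|u\|^2).$$
We have $(e_j\psi_j,u)=(e_jJ^{-1}(\langle v\rangle^{-\gamma/2}\psi_j),\,p)$. So Lemma 3.1, (3.1) and the definition of $\|\cdot\|_\star$ give
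$$\int_I|(e^{\phi/2}S,u)|\,dt\lesssim\|S\|_{\mathcal S}\big(\|u\|_{\mathcal E}+[p]_\infty\big)\lesssim\|S\|_{\mathcal S}M .$$

By (2.2), only $Pu$ is missing from the dissipation. By Step 3 and the bound on $u-g$,
$$\nu\|Pu\|_{L^2L^2}^2\lesssim\lambda^{2s}M^2+\nu\|P\bar g\|^2_{L^2L^2}.$$
Therefore
$$\|u\|_{\mathcal E}^2\lesssim\|g(t_0)\|^2+\|S\|_{\mathcal S}M+(\lambda+\lambda^{2s})M^2+\nu\|P\bar g\|^2_{L^2L^2}.$$
For small $\nu$ this bounds $M$ as required. ∎

## 4. The a priori bound

Define
$$f_A=\mu^{-1/2}Z^A(\sqrt\mu f),\qquad \chi_A=\mu^{-1/2}Z^A\mu,\qquad E_A=Z^AE=E[f_A].$$
Each $\chi_A$ is $\sqrt\mu$ times a polynomial in $v$ with bounded, time-independent coefficients. The difference $f_A-Z^Af$ is a sum of terms $Z^Bf$ with $B<A$, each multiplied by a polynomial of degree at most $|A|-|B|$. The same holds with $f_B$ in place of $Z^Bf$. Since $a\ge1$,
$$\sum_{|A|\le m}\|w_{|A|}f_A\|\asymp\sum_{|A|\le m}\|w_{|A|}Z^Af\|. \tag{4.1}$$

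The fields $\nabla_x$ and $Y$ commute with $T$. All the fields obey the Leibniz rule on $Q$, by translation invariance. Let $A_i$ denote $A$ with one factor $\lambda\partial_{v_i}$ replaced by $\partial_{x_i}$. Applying $\mu^{-1/2}Z^A$ to (1.1) gives
$$(T+E\cdot\tilde\nabla+\nu L)f_A-E_A\cdot v\sqrt\mu+\lambda\sum_i\beta_if_{A_i}=S_A. \tag{4.2}$$
Here $S_A$ is a linear combination of the following terms, with $B+B'=A$:

- (a) $E_B\cdot\tilde\nabla\chi_{B'}$, with $B\ne A$;
- (b) $\nu\Gamma(\chi_{B'},f_B)$ and $\nu\Gamma(f_B,\chi_{B'})$, with $B\ne A$;
- (c) $\nu\Gamma(f_B,f_{B'})$;
- (d) $E_B\cdot\tilde\nabla f_{B'}$, with $B\ne0$.

Each of these terms is orthogonal to $\sqrt\mu$.

The *energy class* consists of those $f$ for which the functions $f_A$ (for $\beta=0$, $|A|\le n$) and $w_{|A|}f_A$ (for $|A|\le n-1$) lie in $\mathcal E$ on compact time intervals. Such $f$ belong to $C_tH^n_{x,v}$, so solutions in this class are classical. For a solution on $I=[0,t_1]$, put
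$$\mathcal X=\sum_{\beta=0,\ |A|\le n}\|f_A\|_X,\qquad \mathcal W_m=\sum_{|A|\le m}\|w_{|A|}f_A\|_{\mathcal E},\qquad \mathcal W=\mathcal W_{n-1}.$$
These quantities are continuous in $t_1$, and they are $O(\epsilon\lambda)$ at $t_1=0$.

**Proposition 4.1.** *There is $c_0>0$ such that, if $\mathcal X\le c_0\lambda$, then*
$$\mathcal X+\mathcal W\lesssim\mathcal N:=\epsilon\lambda+\lambda^{-1}(\mathcal X+\mathcal W)^2 .$$

We first bound the field. Let $j=\langle f,v\sqrt\mu\rangle$. The functions $\partial_x^\alpha(t\nabla_x)^\omega(\rho,j)$ are combinations of velocity moments of the $f_B$ with $B\le(\alpha,0,\omega)$. Hence
$$|\hat\rho_k|+|\hat j_k|\lesssim(|k|\langle t\rangle)^{-n}\mathcal X\qquad(k\ne0). \tag{4.3}$$
Since $\Delta\partial_t\phi=\nabla\cdot j$, the left side of (3.4) is $O(\mathcal X\langle t\rangle^{-n})$. So (3.4) holds if $c_0$ is small.

Next, $r(t)=\|(|k|\langle t\rangle)^n\hat\rho_k\|_{\ell^2}$ satisfies $\|r\|_{L^2_t}\lesssim\mathcal X$. As $\sum_{k\ne0}|k|^{-4}<\infty$, we have $\|E_B\|_{L^\infty}\lesssim\langle t\rangle^{|B|-n}r(t)$ for $|B|\le n-1$. Thus
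$$\int_I\langle t\rangle^{n-1-|B|}\|E_B\|_{L^\infty}dt\lesssim\mathcal X\qquad(|B|\le n-1). \tag{4.4}$$

### 4.1 The bound on $\mathcal X$

Let $\beta=0$ and $|A|\le n$. We apply Proposition 3.2 to (4.2).

If $A\ne0$, then $P\bar f_A=0$. Indeed, $\bar f_A=0$ unless $\alpha=0$, and in that case $\sqrt\mu\bar f_A=\partial_v^\omega(\sqrt\mu\bar f)$. After integration by parts, its moments against $1,v,|v|^2$ reduce to the mass and momentum of $\sqrt\mu\bar f$, which vanish. For $A=0$, conservation of energy gives
$$\|P\bar f\|\lesssim\|E\|^2\lesssim\mathcal X\|\rho\|, \tag{4.5}$$
which is $O(\mathcal X^2)$ in $L^2_t$.

We now bound the sources in $\|\cdot\|_{\mathcal S}$.

- Terms (a) have the form $e\psi$, and terms (b) have the form $S_2$ by (2.5). Both are $O(\|f_B\|_X)$ with $|B|<|A|$.
- Terms (c) have the form $S_2$ and are $O(\mathcal X^2)$. Use the unweighted form of (2.6), with $H^2_x\subset L^\infty_x$ on the factor of lower order.
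- In terms (d) with $|B|\le n-2$, write $\nabla_v=Y-t\nabla_x$. This gives $\|\tilde\nabla f_{B'}\|\lesssim\langle t\rangle\mathcal X$. By (4.4), these terms are $O(\mathcal X^2)$ in $L^1L^2$.
- Terms (d) with $|B|\ge n-1$ have the form $e\psi$, with $\|E_B\|_{L^2_{t,x}}\le\mathcal X$. Here $|B'|\le1$, so $\|\lambda\tilde\nabla f_{B'}\|_\star$ involves at most $7\le n-1$ vector fields and is $O(\mathcal W)$. These terms are $O(\lambda^{-1}\mathcal X\mathcal W)$.

Hence $\|f_A\|_X\lesssim\mathcal N+\sum_{B<A}\|f_B\|_X$. Induction on $|A|$ gives $\mathcal X\lesssim\mathcal N$.

### 4.2 The bound on $\mathcal W$

Let $0\le m\le n-1$, and assume $\mathcal W_{m-1}\lesssim\mathcal N$, where $\mathcal W_{-1}=0$. For $|A|=m$, the function $u_A=e^{\phi/2}\tilde w_mf_A$ solves
$$(T+E\cdot\nabla_v)u_A+\lambda\sum_i\beta_iu_{A_i}+\nu e^{\phi/2}\tilde w_mLf_A=R_A, \tag{4.6}$$
$$R_A=e^{\phi/2}\tilde w_m(S_A+E_A\cdot v\sqrt\mu)+\big(\tfrac12\partial_t\phi+E\cdot\nabla_v\log\tilde w_m\big)u_A .$$

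We claim that $\|R_A\|_{\mathcal E'}\lesssim\mathcal N$.

- Terms (a) and $E_A\cdot v\sqrt\mu$ contribute $O(\mathcal X)$, by (4.4).
- Terms (b) contribute $O(\mathcal W_{m-1})$, by (2.4) and (2.5).
- Terms (c) contribute $O(\mathcal W^2)$, by (2.6). If $|B|\le n-3$, put $f_B$ in $L^\infty_x$; this is allowed because $e^{q\langle v\rangle}\le w_{n-1}$. Otherwise $|B'|+2\le m$, and we put $f_{B'}$ in $L^\infty_x$.
- Terms (d) contribute $O(\lambda^{-1}\mathcal X\mathcal W)$, by (4.4), since $\lambda\tilde\nabla f_{B'}$ has order at most $m$.
- The last term of $R_A$ contributes $O(\mathcal X\mathcal W)$.

To handle the commutator terms $\lambda u_{A_i}$, put $H_A=\lambda^{1/2}\|u_A\|_{L^2L^2}$. Lemma 2.2 gives
$$H_A\le\vartheta\mathcal W_m+C_\vartheta\mathcal N\qquad\text{if }\beta\ne0. \tag{4.7}$$
If $\beta=0$ and $\alpha_i>0$, let $A^*$ be $A$ with one factor $\partial_{x_i}$ replaced by $\lambda\partial_{v_i}$. By (4.6) and the polarized form of (3.3),
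$$\tfrac{d}{dt}(u_A,u_{A^*})+\lambda\|u_A\|^2=(R_A-\nu e^{\phi/2}\tilde w_mLf_A,\ u_{A^*})+(R_{A^*}-\nu e^{\phi/2}\tilde w_mLf_{A^*},\ u_A).$$
Integrate in time and use (2.5). Together with (4.7), this gives
$$H_A\lesssim\mathcal W_m+\mathcal N\qquad\text{if }(\alpha,\beta)\ne0. \tag{4.8}$$

Finally, test (4.6) against $u_A$ and use (2.7):
$$\|u_A\|_{\mathcal E}^2\lesssim\mathcal N^2+\mathcal N\mathcal W_m+H_A\sum_i\beta_iH_{A_i}+\nu\|Pf_A\|_{L^2L^2}^2 .$$
The last term is $O(\mathcal X^2)$ if $\beta=0$, and $O(H_A^2)$ otherwise. By (4.7) and (4.8),
$$\mathcal W_m^2\lesssim(\vartheta\mathcal W_m+C_\vartheta\mathcal N)(\mathcal W_m+\mathcal N).$$
For small $\vartheta$ this gives $\mathcal W_m\lesssim\mathcal N$. Induction on $m$ completes the proof of Proposition 4.1. ∎

## 5. Existence and uniqueness

The local theory is a routine parabolic regularization. Let $y(t)=\sum\|wf_A\|^2$ and $d(t)=\sum\|wf_A\|^2_{L^2_xD}$, summed over the pairs $(w,A)$ that define the energy class, so that $w=1$ or $w=w_{|A|}$. In this section $C'$ may depend on $\nu$ and on an upper bound for $t$. Up to such constants, $y^{1/2}$ is the norm of a fixed weighted Sobolev space $\mathbb H$. Let $\mathbb V$ be the space of $f$ with $\langle v\rangle^2f\in\mathbb H$ and $\nabla_{x,v}f\in\mathbb H$.

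**Regularization.** Add $\vartheta\Lambda f$, with $\Lambda=\langle v\rangle^4-\Delta_{x,v}$, to the left side of the equation for $f$. The commutators of $\Lambda$ with the weights and vector fields are of lower order, so $\Lambda$ satisfies Gårding's inequality on $\mathbb V\subset\mathbb H$.

All other terms are linear or bilinear. By (2.1), (2.5) and (2.6), they are bounded in $\mathbb V'$ by
$$C'(1+\|f\|_{\mathbb H})\|f\|_{\mathbb H}^{1-s'}\|f\|_{\mathbb V}^{s'},\qquad s'=\max(s,\tfrac12)<1,$$
with the corresponding bound for differences. The contraction principle therefore gives a solution in $C_t\mathbb H\cap L^2_t\mathbb V$, which continues as long as $y$ is bounded.

**Uniform local bound.** Let $\tilde y=\sum\|e^{\phi/2}\tilde wf_A\|^2$, with $\tilde w=1$ when $w=1$. While $y\le1$ we have $\tilde y\asymp y$. Test the regularized equations (4.2) against $e^\phi\tilde w^2f_A$.

- The terms containing $\vartheta\Lambda$ are bounded below by $-C'y$.
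- The field terms, the terms with $\partial_t\phi$, and the terms $\lambda f_{A_i}$ are at most $C'y$.
- Terms (b) are at most $C'(yd)^{1/2}$, since $|\cdot|_D\lesssim|\cdot|_{H^1}$.
- Terms (c) are at most $C\nu y^{1/2}d$.

With (2.2) and (2.7), this gives
$$\tilde y'+c\nu d\le C'y+C\nu y^{1/2}d,$$
uniformly in $\vartheta\le1$. So there is $y_0>0$, independent of $\nu$, with the following property. Data with $y(t_0)\le y_0$ give solutions with $y$ and $\int d\,dt$ uniformly bounded on an interval whose length depends only on $C'$.

Let $\vartheta\to0$, using weak compactness and the Aubin–Lions lemma. The limit solves (1.1), and it lies in the energy class by (3.3).

**Uniqueness.** The difference $g=f-f^\dagger$ of two solutions satisfies
$$(T+E\cdot\tilde\nabla+\nu L)g=E[g]\cdot(v\sqrt\mu-\tilde\nabla f^\dagger)+\nu\Gamma(f,g)+\nu\Gamma(g,f^\dagger).$$
Test against $e^\phi g$. While $f$ and $f^\dagger$ are small in $L^\infty_xL^2_v$, (2.2) and (2.3) give $\frac d{dt}\|e^{\phi/2}g\|^2\le C'\|g\|^2$, with $C'$ now also depending on the two solutions. By Grönwall's inequality and continuity in time, any solution with the same data as a small solution coincides with it.

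**Global existence.** For small $\epsilon_0$, Proposition 4.1 and continuity in $t_1$ give
$$\mathcal X+\mathcal W\lesssim\epsilon\lambda \tag{5.1}$$
throughout the interval of existence. In particular $y\le y_0$ there, so the solution is global. Estimate (1.3) follows from (5.1), (4.1) and the expansion of $f_A-Z^Af$ stated before (4.1).

## 6. Decay

We apply Proposition 3.2 on an arbitrary interval $[t_0,t_1]$ to two functions.

- For $g=f$, the source is $\nu\Gamma(f,g)$, and $P\bar g$ obeys (4.5).
- For $g=\partial_{x_i}f$, the source is $-E[g]\cdot\tilde\nabla f+\nu\Gamma(f,g)+\nu\Gamma(g,f)$, and $\bar g=0$.

In both cases, the estimates of §4.1 and (5.1) give $\|S\|_{\mathcal S}+\|P\bar g\|_{L^2L^2}\lesssim\epsilon\|g\|_X$. Hence $\|g\|_X\lesssim\|g(t_0)\|$. In particular,
$$\|g(t_1)\|^2+r\int_{t_0}^{t_1}\|\langle v\rangle^{-l/2}g\|^2dt\le C_1\|g(t_0)\|^2\qquad(0\le t_0\le t_1). \tag{6.1}$$
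This holds with $(r,l)=(\nu,-\gamma-2s)$ for both choices of $g$. For $g=\partial_{x_i}f$ it also holds with $(r,l)=(\lambda,-\gamma)$.

By (5.1), for every $R\ge1$,
$$\|g\|^2\le R^l\|\langle v\rangle^{-l/2}g\|^2+Ce^{-2qR}(\epsilon\lambda)^2 .$$
Take $\tau=2C_1^2R^l/r$ and use (6.1) twice:
$$\|g(t+\tau)\|^2\le\frac{C_1}\tau\int_t^{t+\tau}\|g\|^2\le\tfrac12\|g(t)\|^2+Ce^{-2qR}(\epsilon\lambda)^2 .$$
Iteration gives $\|g(t)\|^2\lesssim(2^{-t/\tau}+e^{-2qR})(\epsilon\lambda)^2$. For $rt\ge1$, choose $R=(rt)^{1/(1+l)}$. For $rt\le1$, use (5.1). We obtain
$$\|f\|\lesssim\epsilon\lambda\Theta_0,\qquad \|f_\ne\|\le\|\nabla_xf\|\lesssim\epsilon\lambda\Theta_1. \tag{6.2}$$

It remains to interpolate. At each time the $Z^A$ are Fourier multipliers. So for $|A|\le n-2$ and $g\in\{f,f_\ne\}$, Hölder's inequality gives
$$\|Z^Ag\|\lesssim\|g\|^{\frac1{n-1}}\Big(\sum_{|B|\le n-1}\|Z^Bg\|\Big)^{\frac{n-2}{n-1}},\qquad \|e^{q\langle v\rangle/2}Z^Ag\|^2\le\|Z^Ag\|\,\|e^{q\langle v\rangle}Z^Ag\| .$$
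With (1.3) and (6.2), this proves (1.4) after decreasing $\delta$.

Finally, (6.2) gives $|\hat\rho_k|\lesssim\epsilon\lambda\Theta_1$, while (4.3) gives $|\hat\rho_k|\lesssim\epsilon\lambda(|k|\langle t\rangle)^{-n}$. Their geometric mean with exponents $1/n$ and $1-1/n$ is (1.5), again with a smaller $\delta$. Theorem 1 is proved. ∎

**Remark 6.1 (the constant in Theorem A, item 1).** Take $f_0=\varsigma\,\psi(v)\cos x_1+O(\varsigma^2)$, smooth and supported in $|v|\le1$. Here $\langle\psi,\sqrt\mu\rangle\ne0$, and the correction is chosen so that (1.2) holds. Let $\nu\to0$ with $\varsigma\ll\lambda$. By (1.3), $f/\varsigma$ converges weakly to the solution of the linearized collisionless equation.

That solution does not depend on $\iota$, and the term $E\cdot v\sqrt\mu$ makes it nonzero on $\{|v|\ge2\}$ for small $t>0$. Comparing the weights on $|v|\ge2$ and $|v|\le1$ gives $C\ge c\,\iota^{-N-2}(5/2)^{a\iota/2}$, with $c$ independent of $\iota$. So $C=1$ is impossible for large $\iota$.

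## References

1. R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu, T. Yang, *The Boltzmann equation without angular cutoff in the whole space: I, Global existence for soft potential*, J. Funct. Anal. 262 (2012), 915–1010; arXiv:1007.0304.
2. J. Bedrossian, *Suppression of plasma echoes and Landau damping in Sobolev spaces by weak collisions in a Vlasov–Fokker–Planck equation*, Ann. PDE 3 (2017).
3. J. Bedrossian, M. Coti Zelati, M. Dolce, *Taylor dispersion and phase mixing in the non-cutoff Boltzmann equation on the whole space*, Proc. Lond. Math. Soc. (2024); arXiv:2211.05079.
4. S. Chaturvedi, J. Luk, T. T. Nguyen, *The Vlasov–Poisson–Landau system in the weakly collisional regime*, J. Amer. Math. Soc. 36 (2023), 1103–1189.
5. J.-Y. Chemin, N. Lerner, *Flot de champs de vecteurs non lipschitziens et équations de Navier–Stokes*, J. Differential Equations 121 (1995), 314–328.
6. R. Duan, S. Liu, T. Yang, H. Zhao, *Stability of the nonrelativistic Vlasov–Maxwell–Boltzmann system for angular non-cutoff potentials*, Kinet. Relat. Models 6 (2013), 159–204.
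7. P. T. Gressman, R. M. Strain, *Global classical solutions of the Boltzmann equation without angular cut-off*, J. Amer. Math. Soc. 24 (2011), 771–847.
8. Y. Guo, *The Vlasov–Poisson–Landau system in a periodic box*, J. Amer. Math. Soc. 25 (2012), 759–812.
9. Y. Lei, S. Liu, Q. Xiao, H. Zhao, *The non-cutoff Vlasov–Poisson–Boltzmann system with weak collisions*, arXiv:2510.03835.
10. R. M. Strain, Y. Guo, *Exponential decay for soft potentials near Maxwellian*, Arch. Ration. Mech. Anal. 187 (2008), 287–339.
11. D. Wei, Z. Zhang, *Nonlinear enhanced dissipation and inviscid damping for the 2D Couette flow*, Tunis. J. Math. 5 (2023), 573–592.
12. W. Zhao, R. Zi, *Optimal stability threshold in lower regularity spaces for the Vlasov–Poisson–Fokker–Planck equations*, arXiv:2603.29204.
13. W. Zhao, R. Zi, *Stability of plasma echo growth and the sharp Sobolev stability threshold for the Vlasov–Poisson–Landau equation*, arXiv:2611.20080.
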